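# Central limit theorem for a Stratonovich integral under a mixed variation condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a change-of-variable formula in law for Riemann sums of $f'(W)$ against a Gaussian process $W$, along arbitrary tagged partitions. We assume that the covariance has finite mixed $(q,2)$-variation for some $q<2$, together with a bounded variation condition on two families of second moments. The formula then holds for every $f\in C^s$, $s>2q$, if and only if the sums converge for $f(x)=x^2$. Neither the bound $q<2$ nor the exponent $2q$ can be improved. For the processes studied by Harnett and Nualart, we replace their assumption that $f$ is $C^9$ with controlled growth by $f\in C^2$, without any nondegeneracy hypothesis. The formula contains a drift that is absent from their theorem, and we show that this drift need not vanish under their conditions.

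## 1. Introduction

Let $W$ be a continuous centered Gaussian process on $[0,T]$. We study the sums
$$
\Phi_n(t)=\sum_{j:\,t_{2j}\le t}f'(W_{t_{2j-1}})\,(W_{t_{2j}}-W_{t_{2j-2}})
$$
along partitions $0=t_0\le t_1\le\cdots$ whose mesh tends to zero. The odd points are the tags, and $t_i=i/n$ gives the midpoint rule. For $f(x)=x^2$, the error in the chain rule is the alternating quadratic variation
$$
Q_n(t)=\sum_{j:\,t_{2j}\le t}\big[(W_{t_{2j}}-W_{t_{2j-1}})^2-(W_{t_{2j-1}}-W_{t_{2j-2}})^2\big].
$$
We show that $Q_n$ governs the error for general $f$. If $Q_n$ converges in law, its limit is $m+B$, where $m$ is deterministic and $B$ is a centered Gaussian process independent of $W$. Writing the limit of $\Phi_n$ as a Stratonovich integral, we then have
$$
f(W_t)\overset{\mathcal L}{=}f(W_0)+\int_0^tf'(W_r)\circ dW_r+\frac12\int_0^tf''(W_r)\,dm(r)+\frac12\int_0^tf''(W_r)\,dB_r. \tag{1.1}
$$

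Harnett and Nualart [5, Theorem 4.3] state (1.1) for the midpoint rule, with $m=0$ and $B$ a martingale. They assume four groups of pointwise covariance bounds, numbered (i)–(iv), a convergence condition (v), and $f\in C^9$ with a growth condition. We improve this in two directions.

- Theorem 4.1 replaces the pointwise bounds by finite mixed $(q,2)$-variation, $q<2$, and a bounded variation condition. It allows arbitrary partitions and tags, covers $f\in C^s$ for $s>2q$, and gives a necessary and sufficient condition for convergence.
- Theorem 4.2 shows that, under (i)–(iv), the same criterion gives (1.1) for every $f\in C^2$.

The proofs start from an exact identity that writes the main part of the error as one Skorohod integral. Its variance is controlled by an inequality for matrices with rows of finite 2-variation. For $f\in C^2$ we obtain tightness from a moment inequality based on Ramer's change of variables formula [13].

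Formulas of this type originate in the work of Swanson [14] and Burdzy and Swanson [1] on the stochastic heat equation, and of Nourdin and Réveillac [10] on fractional Brownian motion with Hurst index $1/4$. Liu and Tindel [7] treated weighted sums for fractional Brownian motion by rough path methods. Harnett, Jaramillo and Nualart [4] treated symmetric rules, which exclude the midpoint rule, for self-similar processes. These results require more smoothness. Matsuda and Perkowski [8] allow low regularity for fractional Brownian motion in regimes where the sums converge in probability. For general covariances, Nualart and Taqqu [12] and Liu [6] study Wick and compensated sums whose limits contain no new randomness. Mixed variation was brought into Gaussian rough path theory by Friz, Gess, Gulisashvili and Riedel [3]. Our hypothesis lies at the critical outer exponent $2$, where their construction of rough paths stops.

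One might hope for (1.1) for all $f\in C^2$ and all covariances of finite two-dimensional 2-variation. Our examples disprove this. The formula can fail for $f(x)=x^2$ when $q=2$, for $f\in C^s$ when $s<2q$, and for $f\in C^2$ when $q=1$. We do not decide the borderline case $s=2q$ for $1<q<2$. Another example satisfies (i)–(v) of [5] but has $m\ne0$ along a subsequence, so the theorem in [5] needs the additional hypothesis $\mathbb E Q_n\to0$.

Section 2 fixes notation, and Section 3 proves the moment inequality. Section 4 contains the limit theorems and Section 5 the examples. Three longer proofs are postponed to Section 6.

## 2. Preliminaries and notation

Put $R(r,t)=\mathbb E[W_rW_t]$ and $V(t)=R(t,t)$. We realize $W$ as $W_t=W(\varepsilon_t)$, where $h\mapsto W(h)$ is an isonormal process on a Hilbert space $\mathfrak H$ with norm $\|\cdot\|$. For $I=[a,b]$, set $\partial_I=\varepsilon_b-\varepsilon_a$. The norms of $L^p(\Omega)$ and $\ell^q$ are written $\|\cdot\|_p$ and $|\cdot|_q$.

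For noninteger $s$, $C^s$ is the usual local Hölder class. The Banach space $C_b^s$ carries the corresponding global norm. A sequence of processes is *C-tight* if it is tight in $\mathbb D[0,T]$ and all its limit points are continuous. Constants $C$ never depend on $n$.

### 2.1. Elements of Malliavin calculus

Let $D$ be the Malliavin derivative and $\delta$ its adjoint, and let $I_2$ denote the double Wiener integral. We use the following facts from [11, Chapter 1]. For $h\in\mathfrak H$ and symmetric $A\in\mathfrak H^{\otimes2}$, viewed also as an operator,
$$
\delta(Fh)=FW(h)-\langle DF,h\rangle,\qquad FI_2(A)=\delta^2(FA)+2\delta(A\,DF)+\langle D^2F,A\rangle. \tag{2.1}
$$
If $u=\sum_iF_ih_i$ and $K_{ik}=\langle DF_i,h_k\rangle$, then
$$
\mathbb E[\delta(u)^2]=\mathbb E\big[\|u\|^2+\operatorname{Tr}K^2\big]. \tag{2.2}
$$
Meyer's inequality states that $\|\delta^r(u)\|_p\le C\|u\|_{\mathbb D^{r,p}}$ for $1<p<\infty$.

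### 2.2. A maximal inequality

We use Móricz's inequality [9, Theorem 1]. Let $p>2$, and let $b$ be a superadditive function of intervals of integers. If $\|\sum_{i\in J}X_i\|_p\le b(J)^{1/2}$ for every interval $J$, then the largest absolute partial sum within $J$ has $L^p$ norm at most $C_pb(J)^{1/2}$.

## 3. A moment inequality for Skorohod integrals

Meyer's inequality involves the norm of $Du$, which is too large for our purposes when $f$ is only $C^2$. The next bound involves only traces of powers of $Du$.

**Theorem 3.1.** *Let $u=\sum_iF_ih_i$ be a finite sum, where each $F_i$ is a $C_b^1$ function of finitely many variables $W(h)$. Let $K$ be as in (2.2) and put $\Gamma=\|u\|^2+\operatorname{Tr}K^2$. Suppose that $\|\Gamma\|_2\le\kappa^2$, and that $|\operatorname{Tr}K^r|\le\kappa^r$ identically for all $r\ge3$. Then $\|\delta(u)\|_{5/2}\le C\kappa$ for a universal constant $C$.*

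*Proof.* We may take $\kappa=1$ and work on $\mathbb R^d$ with the standard Gaussian measure. Then $u$ is a bounded $C^1$ vector field. Its Jacobian $u'$ satisfies $\operatorname{Tr}(u')^r=\operatorname{Tr}K^r$, and $\delta(u)=\langle x,u\rangle-\operatorname{Tr}u'$.

The trace bounds imply that $u'$ has spectral radius at most $1$. Hence, for $|\lambda|\le1/2$,
$$
\det(I+\lambda u')=\exp\Big(\lambda\operatorname{Tr}u'-\frac{\lambda^2}2\operatorname{Tr}K^2+\rho\Big),\qquad |\rho|\le\sum_{r\ge3}\frac{2^{-r}}r\le\frac1{12}.
$$
The map $x\mapsto x+\lambda u(x)$ is a proper local diffeomorphism of $\mathbb R^d$, and therefore a diffeomorphism. Changing variables, which is the finite-dimensional case of [13], gives
$$
\mathbb E\exp\big(-\lambda\delta(u)-\tfrac12\lambda^2\Gamma+\rho\big)=1.
$$
For $y\ge4$, take $\lambda=\pm y^{-1/2}$. Markov's inequality yields
$$
P(|\delta(u)|>y)\le4\mathrm e^{-\sqrt y/2}+P(\Gamma>y^{3/2})\le4\mathrm e^{-\sqrt y/2}+y^{-3}.\qquad\square
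$$

## 4. Central limit theorem for the Stratonovich integral

For each $n$, let $0=t_0\le t_1\le\dots\le t_{2N}\le T$, with $t_{2j-2}<t_{2j}$. The dependence of these points on $n$ is suppressed. We assume that $\max_i(t_i-t_{i-1})$ and $T-t_{2N}$ tend to zero. Put $m_n=\mathbb EQ_n$. Our conditions are as follows.

**(A$_q$)** The function $R(0,\cdot)$ has finite $q$-variation, and
$$
\sup_{\mathcal P,\mathcal P'}\sum_{I\in\mathcal P}\Big(\sum_{I'\in\mathcal P'}|\langle\partial_I,\partial_{I'}\rangle|^q\Big)^{2/q}<\infty,
$$
where $\mathcal P,\mathcal P'$ range over the partitions of $[0,T]$.

**(V)** The total variations of $V$ and $m_n$ are bounded, uniformly in $n$.

The supremum in (A$_q$) is the square of the mixed $(q,2)$-variation of $R$; see [3]. The condition weakens as $q$ increases.

Suppose that $B$ is a centered Gaussian process whose covariance has bounded planar variation. Then $\mathbb E(\int\varphi\,dB)^2\le C\|\varphi\|_\infty^2$ for step functions $\varphi$. If $B$ is independent of $W$ and $g$ is continuous, $\int_0^tg(W)\,dB$ is therefore defined as a limit in probability of Riemann sums.

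**Theorem 4.1.** *Assume (A$_q$) for some $1\le q<2$, assume (V), and let $s>2q$. The following are equivalent.*

*(a) $Q_n$ converges in law in $\mathbb D[0,T]$.*

*(b) $m_n$ converges uniformly, and the covariance function of $Q_n$ converges pointwise.*

*(c) There exist a continuous function $m$ of bounded variation and a continuous centered Gaussian process $B$, independent of $W$ and with covariance of bounded planar variation, such that for every $f\in C^s$,*
$$
(W_t,\Phi_n(t))\xrightarrow{\mathcal L}\Big(W_t,\ f(W_t)-f(W_0)-\frac12\int_0^tf''(W_r)\,\big(dm(r)+dB_r\big)\Big) \tag{4.1}
$$
*in $(\mathbb D[0,T])^2$.*

*In this case $m$ and the covariance of $B$ are the limits in (b).*

For the second theorem we use the following bounds. Here $1<\alpha\le3/2$, and derivatives are taken in the sense of distributions on $r\ne t$.

- **(H1)** $\mathbb E(W_t-W_r)^2\le C|t-r|^{1/2}$.
- **(H2)** $|\partial_r\partial_tR(r,t)|\le C\big(|t-r|^{-\alpha}(t\wedge r)^{\alpha-3/2}+|t-r|^{-3/2}\big)$.
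- **(H3)** $|\partial_t^lR(r,t)|\le C\big(t^{1/2-l}+|t-r|^{1/2-l}\big)$ for $l=1,2$.
- **(H4)** $|R(t,t+h)-R(t,t-h)|\le Cht^{-1/2}$ for $0<h\le t\le T-h$.

Conditions (i)–(iv) of [5] imply these. Indeed, (H1) is (i), and (H4) is the first bound in (iv). The bounds (H2) and (H3) follow from (ii)–(iv) by passing to the limit in difference quotients.

**Theorem 4.2.** *Assume (H1)–(H4), and let $t_i=i/n$. Then (4.1) holds for every $f\in C^2$, for some $m$ and $B$ as above, if and only if $m_n(t)$ and $\operatorname{Var}Q_n(t)$ converge for each $t$. In this case $m=\lim m_n$, and $B$ is a Gaussian martingale with $\mathbb EB_t^2=\lim\operatorname{Var}Q_n(t)$.*

In the notation of [5], $\operatorname{Var}Q_n=2(\eta_n^+-\eta_n^-)$, so condition (v) there gives $\mathbb EB_t^2=2\eta(t)$. If the hypotheses hold for every $T$, the convergence holds on $[0,\infty)$.

We prove both theorems through a series of lemmas. For $1\le i\le2N$, define
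$$
y_i=\varepsilon_{t_{2\lceil i/2\rceil-1}},\qquad d_i=(-1)^i\partial_{[t_{i-1},t_i]},\qquad \nu_i=\|y_i+d_i\|^2-\|y_i\|^2.
$$
Thus $y_i$ represents a tag and $y_i+d_i$ an adjacent endpoint. Under (V), $\sum_i|\nu_i|\le C$. Set
$$
\beta_{ik}=\langle d_i,d_k\rangle,\qquad M_{ik}=\langle y_i,d_k\rangle,\qquad \mu_{ik}=|M_{ik}|+|\beta_{ik}|+|\nu_k|.
$$
For an interval of indices $J$, let $b(J)=\sum_{i,k\in J}\beta_{ik}^2$. The symbol $\sum^t$ denotes summation over those $i$ with $t_{2\lceil i/2\rceil}\le t$. In particular,
$$
Q_n(t)-m_n(t)=I_2\Big(\sum\nolimits^t(-1)^id_i^{\otimes2}\Big).
$$

**Lemma 4.3.** *Assume (A$_q$) with $q<2$, and (V).*

*(a) $\sum_{i,k}\beta_{ik}^2\le C$, and $\|\beta\|_{\rm op}\to0$.*

*(b) As $\eta\to0$, $b(J)\to0$ uniformly over $n$ and over those $J$ for which $\bigcup_{i\in J}[t_{i-1},t_i]$ has length at most $\eta$.*

*(c) If $q>1$, then $\sum_{i,k}(\mu_{ik}\mu_{ki})^q\le C$.*

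The proof is in Section 6.1. We next derive the expansion that replaces Taylor's formula. Let $P_v$ be convolution with the Gaussian law $\mathcal N(0,v)$. For $0\le\theta\le1$, put
$$
[g]_i(\theta)=P_{\theta(1-\theta)\|d_i\|^2}\,g\big(W(y_i+\theta d_i)\big).
$$
The smoothing makes the total variance equal to $\|y_i\|^2+\theta\nu_i$. Define
$$
G_i(g)=\int_0^1\big([g]_i(\theta)-[g]_i(0)\big)\,d\theta,\qquad H_i(g)=\int_0^1(1-\theta)[g]_i(\theta)\,d\theta,
$$
$$
X_i(f)=\delta\big(G_i(f')d_i\big),\qquad Z_n^f(t)=\sum\nolimits^t(-1)^iX_i(f).
$$
The chain rule gives
$$
DG_i(g)=G_i(g')\,y_i+\Big(\int_0^1\theta[g']_i(\theta)\,d\theta\Big)d_i. \tag{4.2}
$$

**Lemma 4.4.** *Let $f,g\in C_b^2$, and let $\bar t$ be the last point $t_{2j}\le t$. Then*
$$
G_i(g)=\delta\big(H_i(g')d_i\big)+\tfrac12\nu_iH_i(g''), \tag{4.3}
$$
$$
f(W_{\bar t})-f(W_0)-\Phi_n(t)=Z_n^f(t)+\frac12\sum\nolimits^t(-1)^i\Big(f''(W(y_i))\|d_i\|^2+\nu_iG_i(f'')\Big). \tag{4.4}
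$$

*Proof.* The heat equation, (2.1) and the identity $\nu_i=2\langle y_i,d_i\rangle+\|d_i\|^2$ give
$$
\frac d{d\theta}[g]_i=[g']_iW(d_i)+\tfrac12(1-2\theta)\|d_i\|^2[g'']_i=\delta\big([g']_id_i\big)+\tfrac12\nu_i[g'']_i.
$$
Integrating against $(1-\theta)\,d\theta$ proves (4.3). Integrating against $d\theta$ with $g=f$, and using (2.1) again, gives
$$
f(W(y_i+d_i))-f(W(y_i))=f'(W(y_i))W(d_i)+X_i(f)+\tfrac12f''(W(y_i))\|d_i\|^2+\tfrac12\nu_iG_i(f'').
$$
Multiply by $(-1)^i$ and sum to obtain (4.4). $\square$

For smooth $f$, (4.3) gives
$$
X_i(f)=\delta^2\big(H_i(f'')d_i^{\otimes2}\big)+\tfrac12\nu_i\,\delta\big(H_i(f''')d_i\big). \tag{4.5}
$$
Also, $\|D^r\sum_{i\in J}F_id_i^{\otimes2}\|^2=\sum_{i,k\in J}\langle D^rF_i,D^rF_k\rangle\beta_{ik}^2$. Meyer's and Minkowski's inequalities therefore give
$$
\Big\|\delta^2\Big(\sum_{i\in J}F_id_i^{\otimes2}\Big)\Big\|_4\le C\,b(J)^{1/2}\max_{i\in J}\|F_i\|_{\mathbb D^{2,4}}. \tag{4.6}
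$$

**Lemma 4.5.** *Assume (A$_q$) with $q<2$, and (V). Then $Q_n-m_n$ is C-tight, and its values are bounded in $L^4$. If its covariance converges pointwise, the limit is the covariance of a process $B$ as in Theorem 4.1(c), and for $f\in C_b^\infty$,*
$$
(W,Z_n^f)\xrightarrow{\mathcal L}\Big(W,\frac12\int_0^\cdot f''(W)\,dB\Big). \tag{4.7}
$$

*Proof.* By (2.1), the last terms in (4.5) contribute at most $C\max_i\|d_i\|\sum_i|\nu_i|\to0$ to $\|\sup_t|Z_n^f(t)|\|_2$. We discard them.

Fix $0=\tau_0<\dots<\tau_L=T$. Let $J_l$ be the set of $i$ with $t_{2\lceil i/2\rceil}\in(\tau_{l-1},\tau_l]$. By (4.6) and Móricz's inequality, the largest oscillation of $Z_n^f$ on these intervals has fourth moment at most
$$
C\sum_lb(J_l)^2\le C\max_lb(J_l).
$$
Lemma 4.3(b) gives C-tightness. The same argument applies to $Q_n-m_n$, and (4.6) gives its $L^4$ bound.

Put $A_l=\sum_{i\in J_l}(-1)^id_i^{\otimes2}$. Any fixed linear combination $A$ of the $A_l$ is bounded in Hilbert–Schmidt norm and satisfies $\|A\|_{\rm op}\le C\|\beta\|_{\rm op}\to0$. If $\lambda_r$ are its eigenvalues, then for $h\in\mathfrak H$,
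$$
\begin{aligned}
\mathbb E\,\mathrm e^{\mathrm iW(h)+\mathrm iI_2(A)}
&=\mathrm e^{-\frac12\langle h,(1-2\mathrm iA)^{-1}h\rangle}\prod_r(1-2\mathrm i\lambda_r)^{-1/2}\mathrm e^{-\mathrm i\lambda_r}\\
&=\exp\big(-\tfrac12\|h\|^2-\tfrac12\operatorname{Var}I_2(A)+o(1)\big).
\end{aligned}
$$
Hence $(W,Q_n-m_n)$ converges in law to $(W,B)$, with $B$ continuous, Gaussian and independent of $W$. The planar variation of the covariance of $B$ is at most $2\sup_n\sum_{i,k}\beta_{ik}^2$.

We finish with the usual blocking argument for weighted sums; compare [2]. For $i\in J_l$, replace $H_i(f'')$ by $F_l=\frac12f''(W_{\tau_{l-1}})$. By (4.6) and the uniform continuity of $t\mapsto\varepsilon_t$, the resulting error in $Z_n^f(\tau_l)$ tends to zero in $L^4$ when first $n\to\infty$ and then the mesh of $(\tau_l)$ tends to zero.

The derivatives of $F_l$ are smooth multiples of tensor powers of the fixed vector $\varepsilon_{\tau_{l-1}}$. Since $\|A_l\|_{\rm op}\to0$, (2.1) shows that $\delta^2(F_lA_l)-F_lI_2(A_l)\to0$ in $L^2$. Finally, the variables $F_lI_2(A_l)$ converge jointly with $W$ to $F_l(B_{\tau_l}-B_{\tau_{l-1}})$. This identifies the finite-dimensional limits. $\square$

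**Lemma 4.6.** *Assume (A$_q$) with $q<2$, and (V). If $s>2q$, then $\|\sup_t|Z_n^f(t)|\|_2\le C\|f\|_{C_b^s}$.*

The proof is in Section 6.2.

*Proof of Theorem 4.1.* Taking $f(x)=x^2$ shows that (c) implies (a).

Assume (a). The jumps of $Q_n$ tend to zero, so $Q_n$ is C-tight. By Lemma 4.5, $m_n$ is bounded and asymptotically equicontinuous, and $Q_n(t)$ is bounded in $L^4$. Means and covariances therefore converge, and (b) follows.

Assume (b). The limit $m$ is continuous and of bounded variation. On the event $\{\sup|W|\le a\}$, both sides of (4.1) involve only the restriction of $f$ to $[-a,a]$. We may thus assume that $f$ has compact support.

Choose $s'\in(2q,s)$ and smooth compactly supported $f_k\to f$ in $C_b^{s'}$. By Lemma 4.6, $Z_n^{f_k}$ approximates $Z_n^f$ in $L^2$ for the supremum norm, uniformly in $n$. Applying Lemmas 4.5 and 4.6 to $f_k-f_l$ shows that the processes $\int f_k''(W)\,dB$ are Cauchy in $L^2(\Omega;C[0,T])$. Their limit is a continuous version of $\int f''(W)\,dB$. Hence (4.7) holds for $f$.

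It remains to treat the last sum in (4.4). Its first part equals
$$
\frac12\sum_{j:\,t_{2j}\le t}f''(W_{t_{2j-1}})\big(m_n(t_{2j})-m_n(t_{2j-2})\big).
$$
By (V), this converges uniformly to $\frac12\int_0^tf''(W)\,dm$, almost surely. The second part tends to zero uniformly, because $\sum_i|\nu_i|\le C$ and $\max_i|G_i(f'')|\to0$ almost surely. This proves (c). $\square$

**Lemma 4.7.** *Under the hypotheses of Theorem 4.2, conditions (A$_1$) and (V) hold. Moreover,*
$$
\sum_k|\beta_{ik}|\le Cn^{-1/2},\qquad \sup_l\sum_{i\le l<k}\beta_{ik}^2\le Cn^{-1/2}, \tag{4.8}
$$
$$
|M_{ik}|+|\beta_{ik}|\le Cn^{-1/2}\big(k^{-1/2}+(1+|i-k|)^{-1/2}\big), \tag{4.9}
$$
$$
|V(t)-V(r)|\le C|\sqrt t-\sqrt r|,\qquad |m_n(t_{2j})-m_n(t_{2j-2})|\le C\big(\sqrt{t_{2j}}-\sqrt{t_{2j-2}}\big). \tag{4.10}
$$

*Proof.* Integrating (H3) with $l=1$ gives (4.9), and shows by continuity that $R(0,\cdot)$ has bounded variation.

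Let $I=[a,b]$. By (H3), the variation of $t\mapsto\langle\partial_I,\varepsilon_t\rangle$ on $I$ is at most $C|I|^{1/2}$. For $r\in I$, (H2) gives
$$
\int_{I^c}|\partial_r\partial_tR|\,dt\le C\big((r-a)^{-1/2}+(b-r)^{-1/2}+(r-a)^{\alpha-3/2}(b-r)^{1-\alpha}\big).
$$
Thus $\int_I\int_{I^c}|\partial_r\partial_tR|\le C|I|^{1/2}$, and the variation on all of $[0,T]$ is at most $C|I|^{1/2}$. This proves (A$_1$) and the first bound in (4.8). Taking $I=[0,t_l]$ gives $\sum_{i\le l<k}|\beta_{ik}|\le C$, which proves the second.

For $0<r<t$, sum (H4) at the points $r+jh$, where $h=(t-r)/L$. The terms telescope, and letting $L\to\infty$ gives the first bound in (4.10). The second follows from (H4) and
$$
m_n(t_{2j})-m_n(t_{2j-2})=V(t_{2j})-V(t_{2j-2})-2\mathbb E\big[W_{t_{2j-1}}(W_{t_{2j}}-W_{t_{2j-2}})\big].\qquad\square
$$

**Lemma 4.8.** *Under the hypotheses of Theorem 4.2, $\|\sup_t|Z_n^f(t)|\|_2\le C\|f''\|_\infty$ for $f\in C_b^2$.*

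The proof is in Section 6.3.

*Proof of Theorem 4.2.* Necessity follows from Lemma 4.7 and Theorem 4.1. Conversely, suppose that the means and variances converge. By (4.10), $m_n$ converges uniformly. By (4.8), increments of $Q_n$ over disjoint intervals are asymptotically uncorrelated. Hence (b) of Theorem 4.1 holds, and $B$ has independent increments. Repeat the proof that (b) implies (c), approximating $f$ in $C_b^2$ and using Lemma 4.8 in place of Lemma 4.6. $\square$

## 5. Examples

Throughout this section $n_k=2^{4^k}$, $k\ge1$.

### 5.1. Processes covered by the theorems

Condition (A$_q$) is preserved by continuous monotone time changes and by independent sums.

Suppose that $W_0=0$ and that $W$ has stationary increments, with $V$ concave, nondecreasing and $V(h)\le C\sqrt h$. For $I=[a,b]$, the function $t\mapsto\langle\partial_I,\varepsilon_t\rangle$ is monotone on each of $[0,a]$, $[a,b]$ and $[b,T]$, and its variation is at most $CV(|I|)$. Thus (A$_1$) holds. Also $m_n=0$ for any partition whose tags are midpoints, whether or not it is uniform.

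For bifractional Brownian motion with $HK=1/4$,
$$
R(r,t)=2^{-K}\big(F(r,t)-|t-r|^{1/2}\big),\qquad F(r,t)=(r^{2H}+t^{2H})^K.
$$
We have $|\partial_t^lF|\le Ct^{1/2-l}$ for $l=1,2$. For $r\le t$, we have $|\partial_r\partial_tF|\le Ct^{-1/2-2H}r^{2H-1}$, and this derivative vanishes when $H=1/4$. Hence (H1)–(H4) hold for all $1/4\le H<1$, whereas [5] treats $H\le1/2$. The rectangular increments of $F$ on the grid have diagonal sum and sum of squares $O(n^{-1/2})$. Theorem 4.2 therefore applies with $m=0$ and
$$
\mathbb EB_t^2=2\cdot4^{-K}\,t\sum_{k\in\mathbb Z}(-1)^k\Big(\sqrt{|k+1|}-2\sqrt{|k|}+\sqrt{|k-1|}\Big)^2.
$$

### 5.2. A process with nonzero drift

**Proposition 5.1.** *There is a process satisfying (i)–(v) of [5] for which the midpoint sums satisfy $Q_{n_k}(t)\to ct$ in $L^2$, with $c\ne0$.*

*Proof.* Let $\rho$ be a smooth, even, compactly supported positive definite function with $\rho(0.9)\ne\rho(1.1)$. Put $\phi(x)=x+\frac1{10}\sin^2(\pi x/2)$ and
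$$
R(r,t)=\sum_kn_k^{-1}\rho\big(\phi(n_kr)-\phi(n_kt)\big).
$$
The variance is constant, and $\mathbb E(W_t-W_r)^2\le C|t-r|$. On bounded sets off the diagonal, derivatives of $R$ of order $l=1,2$ are bounded by
$$
C\sum_{k:\,n_k\le C/|t-r|}n_k^{l-1}\le C|t-r|^{3/4-l}.
$$
These bounds give (i)–(iv), with $\alpha=5/4$. They also give $|\beta_{ij}|\le Cn^{-3/4}(1+|i-j|)^{-5/4}$. Hence $\sum\beta_{ij}^2\to0$, and (v) holds with $\eta^\pm=0$.

When $n=n_k$, the $k$th term of $R$ contributes $2n_k^{-1}(\rho(1.1)-\rho(0.9))$ to each increment of $m_n$. The other terms contribute in total
$$
O\Big(\sum_{l<k}n_l/n_k+\sum_{l>k}n_k/n_l\Big)\to0.
$$
The claim follows with $c=\rho(1.1)-\rho(0.9)$. $\square$

For this process and $f(x)=x^2$, Theorem 4.3 of [5] would give $Q_n\to0$. The missing term is the difference of the variances of two adjacent increments, which is omitted in the decomposition of $\Psi_n$ in [5].

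### 5.3. Sharpness of the exponents

**Proposition 5.2.** *In each case below there are a process of constant variance and partitions satisfying (A$_q$), (V) and statement (a) of Theorem 4.1, with the stated property.*

1. *$q=2$, and the limit of $Q_n$ is not Gaussian.*
2. *$1<q<2$ and $2\le s<2q$, and $\Phi_n(T)$ is not tight for some $f\in C_b^s$.*
3. *$q=1$, and $\Phi_n(T)$ is not tight for some $f\in C_b^2$.*

*In the first two cases the partitions are $t_i=i/n_k$.*

*Proof of (1).* Let $\phi$ be the 4-periodic piecewise linear function with values $0,1,1,0$ at $0,1,2,3$. The function $h(t)=\sum_kn_k^{-1/2}\phi(n_kt)$ is $1/2$-Hölder. With $\xi,\xi'$ independent standard normal variables, put $W_t=\xi\cos h(t)+\xi'\sin h(t)$. Then $\|\partial_I\|^2\le C|I|$, which gives (A$_2$) and (V).

On the grid $i/n_k$, the quantity $n_k(h(t_i)-h(t_{i-1}))^2$ tends uniformly to $1$ for odd $i$ and to $0$ for even $i$. Thus, almost surely and uniformly,
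$$
Q_{n_k}(t)\to-\frac12\int_0^t\big(\xi'\cos h(r)-\xi\sin h(r)\big)^2dr.
$$
For $t>0$ this limit is nonpositive and nonconstant, so it is not Gaussian. $\square$

For the other cases we construct a continuous curve $\varepsilon_t$ in $\mathfrak H$. Let $|z|_*$ be the $q$-variation of $t\mapsto\langle z,\varepsilon_t\rangle$. Condition (A$_q$) holds if $|\varepsilon_0|_*<\infty$ and $\varepsilon$ has finite 2-variation for $|\cdot|_*$. The curve then has finite 4-variation in $\mathfrak H$, so a time change and Kolmogorov's criterion give a continuous version of $W$.

We use two further facts. First, a path that vanishes outside disjoint open intervals, and has length $\lambda_l$ on the closure of the $l$th, has $p$-variation at most $C(\sum_l\lambda_l^p)^{1/p}$. Second, apply the Banach–Steinhaus theorem to the linear maps $f\mapsto\Phi_n(T)$ from $C_b^s$ to $L^0(\Omega)$. It shows that it suffices to find a bounded sequence $f_n\in C_b^s$, possibly complex valued, whose $n$th sums are not tight.

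Given orthonormal vectors $\zeta,v,v'$ and $0<\theta<1/2$, put
$$
z_0=z_4=\zeta,\quad z_1=\zeta\cos\theta+v\sin\theta,\quad z_2=\zeta\cos2\theta+v\sin2\theta,\quad z_3=z_1\cos\theta+v'\sin\theta.
$$
A *loop of angle $\theta$ at $\zeta$* is the curve $x(t)$ joining $z_0,\dots,z_4$ by shortest great-circle arcs, each run at constant speed for the same time. Its $\zeta$-coordinate has variation $O(\theta^2)$, and its other coordinates have variation $O(\theta)$. Every loop below uses new orthogonal vectors $v,v'$.

Suppose that $\varepsilon_t=z+ax(t)$ during a loop, with $z$ orthogonal to $\zeta,v,v'$. Use the times of $z_0,\dots,z_4$ as partition points. Since $z_1$ and $z_3$ are orthogonal to $z_2-z_0$, the loop contributes nothing to $m_n$.

Take $\rho=a\theta$ and $f'(x)=\rho\,\mathrm e^{\mathrm ix/\rho}$. With errors measured in $L^2$, the loop contributes to $\Phi_n$ the amount
$$
\rho^2\big(\mathrm e^{\mathrm iW(z+a\zeta)/\rho}U+O(\theta)\big),\qquad U=2W(v)\mathrm e^{\mathrm iW(v)}\big(1-\mathrm e^{\mathrm iW(v')}\big).
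$$
Here $c:=\mathbb EU=2\mathrm i\mathrm e^{-1/2}(1-\mathrm e^{-1/2})\ne0$. Consequently, $L$ such loops contribute
$$
L\rho^2\big(c\,\mathrm e^{\mathrm iW(z+a\zeta)/\rho}+O(\theta+L^{-1/2})\big). \tag{5.1}
$$

*Proof of (2).* Let $T=1$ and $\varepsilon_0=\zeta$. On $[2^{-k},2^{1-k}]$, run $L_k=2^{-k-2}n_k$ loops at $\zeta$, each of duration $4/n_k$ and angle $\theta_k=n_k^{-1/(2q)}$. Since $\sum_kL_k\theta_k^{2q}<\infty$, we have $|\zeta|_*<\infty$. For the vectors of a loop, $|v|_*+|v'|_*\le C\theta_k$. Each loop therefore has $|\cdot|_*$-length $O(\theta_k^2)$, and (A$_q$) follows.

Consider the grid $i/n_k$. On $[0,2^{-k}]$ all its increments vanish. On $[2^{1-k},1]$ each tag bisects an arc, and
$$
\sum\|d_i\|^2\le Cn_{k-1}^2/n_k\to0.
$$
Thus $m_{n_k}=0$. Lemma 4.3(b), applied on $[0,2^{1-k}]$, and Lemma 4.5 show that $Q_{n_k}\to0$.

The functions $f_k(x)=-\mathrm i\theta_k^s\mathrm e^{\mathrm ix/\theta_k}$ are bounded in $C_b^s$. By Taylor's formula, the interval $[2^{1-k},1]$ contributes $o(1)$ in $L^1$ to their sums. By (5.1), the remaining contribution has modulus asymptotic in probability to
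$$
|c|L_k\theta_k^s=|c|\,2^{-k-2}n_k^{1-s/(2q)}\to\infty.\qquad\square
$$

*Proof of (3).* Choose orthonormal vectors $\zeta_{\ell,j}$, for $\ell\ge1$ and $0\le j\le2^\ell$. Let $x_\ell(j2^{-\ell})=\zeta_{\ell,j}$, and interpolate by quarter circles at constant speed. Put $\varepsilon_t^0=\sum_\ell2^{-\ell/4}x_\ell(t)$ on $[0,1]$.

Let $\mathcal L_k=\{\ell:k^2<\ell\le(k+1)^2\}$, $k\ge0$. For $\ell\in\mathcal L_k$ set $\theta_\ell=2^{\ell/4}\rho_k$. The numbers $\rho_k$ will be chosen below, small enough that $\theta_\ell\le2^{-\ell-1}$.

At each time $j2^{-\ell}$ with $j$ odd, stop the clock for a duration $4^{-\ell}$. During this pause, let $x_\ell$ perform $\lceil\theta_\ell^{-2}\rceil$ loops of angle $\theta_\ell$ at $\zeta_{\ell,j}$, with all other components fixed. This defines a continuous curve $\varepsilon$ of constant norm on a finite interval $[0,T]$.

We have $|\zeta_{\ell,j}|_*\le C2^{-\ell/4}$. Hence $|\varepsilon_0|_*<\infty$ and
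$$
|\varepsilon_t^0-\varepsilon_r^0|_*\le C\sum_\ell2^{-\ell/2}\min(1,2^\ell|t-r|)\le C|t-r|^{1/2}.
$$
Each inserted loop at level $\ell$ has $|\cdot|_*$-length at most $C2^{-\ell/2}\theta_\ell^2$. The sum of the squares of these lengths is at most $C\sum_\ell\theta_\ell^2<\infty$. This proves (A$_1$).

Define a tagged partition $\pi_k$ by using the five distinguished points of each loop with level in $\mathcal L_k$. Elsewhere use intervals $I$ of length at most $1/k$, with tags $r$ satisfying $\langle\varepsilon_r,\partial_I\rangle=0$. Such tags exist by the intermediate value theorem, since the norm is constant. Let $\pi_k'$ agree with $\pi_k$ outside these loops and treat each of them as a single interval. For both partitions $m_n=0$.

For $f_k(x)=-\mathrm i\rho_k^2\mathrm e^{\mathrm ix/\rho_k}$, (5.1) shows that the two Riemann sums differ by
$$
c\sum_{\ell\in\mathcal L_k}\ \sum_{j\text{ odd}}2^{-\ell/2}\exp\big(\mathrm iW(\varepsilon^0_{j2^{-\ell}})/\rho_k\big)+O_{L^2}(1). \tag{5.2}
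$$
The vectors $\varepsilon^0_{j2^{-\ell}}$ are linearly independent, as projection onto a sufficiently high level shows. By the Riemann–Lebesgue lemma, as $\rho_k\to0$ with $k$ fixed, the phases in (5.2) converge in law to independent uniform phases. For such phases the double sum has bounded independent summands and second moment $k+1/2$. By the central limit theorem its modulus tends to infinity in probability.

Choosing each $\rho_k$ small enough, we conclude that (5.2) is not tight. Thus, for some $f\in C_b^2$, the sums along $(\pi_k)$ or $(\pi_k')$ are not tight. Pass to a subsequence with no tight further subsequence. By Lemma 4.5, we may also arrange that $Q_n$ converges in law along it. $\square$

## 6. Proof of the technical lemmas

### 6.1. Proof of Lemma 4.3

(a) Condition (A$_q$) gives $\sum_i|\beta_{i\cdot}|_q^2\le C$, and hence the first claim. The second is a variant of the Cameron–Martin embedding in [3]. Let $x$ be a unit eigenvector of $\beta$ for its largest eigenvalue $\lambda\le C$. Then
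$$
|\lambda x|_q\le\sum_i|x_i|\,|\beta_{i\cdot}|_q\le C,\qquad |\lambda x_k|=\Big|\Big\langle d_k,\sum_ix_id_i\Big\rangle\Big|\le\sqrt\lambda\,\|d_k\|.
$$
Therefore $\lambda^2\le|\lambda x|_q^q\,|\lambda x|_\infty^{2-q}\to0$.

(b) For a finite family $\mathcal I$ of nonoverlapping closed intervals, put $S(\mathcal I)=\|\sum_{I\in\mathcal I}\partial_I^{\otimes2}\|$. The quantity $S^2$ is bounded by (A$_q$), and it is superadditive over disjoint families.

If (b) fails, there are $t$ and $c>0$ such that every neighborhood of $t$ contains a family with $S\ge2c$. In a small neighborhood, deleting the at most two nondegenerate intervals containing $t$ leaves $S\ge c$. The remaining family is at positive distance from $t$. Repeating this gives infinitely many disjoint families with $S\ge c$, a contradiction.

(c) The $\ell^q$-valued path $i\mapsto\mu_{i\cdot}$ has bounded supremum and bounded 2-variation. For $|M_{i\cdot}|$ this follows from (A$_q$). For $|\beta_{i\cdot}|$ it follows from $\sum_i|\beta_{i\cdot}|_q^2\le C$. The remaining term is constant in $i$ and bounded in $\ell^1$. Normalize so that the supremum and the 2-variation are at most $1$.

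For $\ell\ge0$, approximate this path by a step path $\mu^{[\ell]}$, starting a new step whenever the distance from the value at the start of the current step exceeds $2^{-\ell}$. There are at most $4^\ell+1$ steps. Put $\mu^{[-1]}=0$ and $A^\ell=\mu^{[\ell]}-\mu^{[\ell-1]}$, so that $\mu=\sum_\ell A^\ell$.

The matrix $A^\ell$ has at most $C4^\ell$ distinct rows, each of norm at most $3\cdot2^{-\ell}$. Hence
$$
\sum_{i,k}|A^\ell_{ik}A^{\ell'}_{ki}|^q\le\sum_k\Big(\max_i|A^\ell_{ik}|^q\Big)\sum_i|A^{\ell'}_{ki}|^q\le C4^\ell2^{-q(\ell+\ell')}.
$$
By symmetry, $4^\ell$ can be replaced by $4^{\ell\wedge\ell'}$. Minkowski's inequality gives
$$
\Big(\sum_{i,k}(\mu_{ik}\mu_{ki})^q\Big)^{1/q}\le C\sum_{\ell\le\ell'}2^{2\ell/q-\ell-\ell'}<\infty,
$$
since $q>1$. $\square$

### 6.2. Proof of Lemma 4.6

Increasing $q$ slightly and decreasing $s$ if necessary, we may assume $2<2q<s<4$. Put
$$
x_{ik}=\mu_{ik}\mu_{ki},\qquad w(J)=\sum_{i\in J}\Big(|\nu_i|+\sum_k(\beta_{ik}^2+x_{ik}^q)\Big).
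$$
The function $w$ is additive and, by Lemma 4.3, bounded.

We first consider a smooth $f$ with $\|f^{(r)}\|_\infty\le\xi^{r-2}$ for $0\le r\le5$, where $\xi\ge1$. We claim that
$$
\Big\|\sum_{i\in J}(-1)^iX_i(f)\Big\|_2\le C\xi^{2q-2}w(J)^{1/2}. \tag{6.1}
$$

Let $F_k(g)$ denote any integral of $[g]_k$ against a signed measure on $[0,1]$ of total variation at most $2$. Both $G_k(g)$ and $H_k(g)$ have this form. By (4.3) and duality,
$$
|\mathbb E[G_i(g_1)F_k(g_2)]|\le C\mu_{ki}\big(\|g_1'\|_\infty\|g_2'\|_\infty+\|g_1''\|_\infty\|g_2\|_\infty\big). \tag{6.2}
$$
Suppose that $\|g^{(r)}\|_\infty\le\xi^r$ for $0\le r\le3$. By (4.2), (4.3) and duality,
$$
\mathbb E[G_i(g)G_k(g)]=M_{ki}\mathbb E[H_i(g')G_k(g')]+\tfrac12\nu_i\mathbb E[H_i(g'')G_k(g)]+O(\xi^2|\beta_{ik}|).
$$
Applying (6.2) with $i$ and $k$ exchanged gives
$$
|\mathbb E[G_i(g)G_k(g)]|\le C\big(\xi^2|\beta_{ik}|+\xi^4x_{ik}\big). \tag{6.3}
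$$

Now apply (2.2) to $u=\sum_{i\in J}(-1)^iG_i(f')d_i$. Using (6.3) for $g=\xi f'$, and the bound $|G_i(f')|\le2/\xi$, we obtain
$$
\begin{aligned}
|\beta_{ik}\mathbb E[G_i(f')G_k(f')]|
&\le C\big(\beta_{ik}^2+|\beta_{ik}|\min(\xi^{-2},\xi^2x_{ik})\big)\\
&\le C\big(\beta_{ik}^2+\min(x_{ik},\xi^4x_{ik}^2)\big).
\end{aligned}
$$
The last step uses $\min(\xi^{-4},\xi^4x^2)\le x$.

By (4.2),
$$
K_{ik}=(-1)^i(\gamma_iM_{ik}+\gamma_i'\beta_{ik}),\qquad \gamma_i=G_i(f''),\quad\gamma_i'=\int_0^1\theta[f'']_i(\theta)\,d\theta. \tag{6.4}
$$
In particular $|K_{ik}K_{ki}|\le4x_{ik}$. On the other hand, (6.2) and (6.3), applied to $f''$, give
$$
|\mathbb E[K_{ik}K_{ki}]|\le C\big(\beta_{ik}^2+\xi^2|\beta_{ik}|x_{ik}+\xi^4x_{ik}^2\big)\le C\big(\beta_{ik}^2+\xi^4x_{ik}^2\big).
$$
Every term in (2.2) is therefore bounded by $C(\beta_{ik}^2+\min(x_{ik},\xi^4x_{ik}^2))$. Since $\min(x,\xi^4x^2)\le\xi^{4(q-1)}x^q$, we obtain (6.1).

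By (4.5) and (4.6), the $L^4$ norm of the same sum is at most $C\xi^2w(J)^{1/2}$. Fix $\sigma\in(2q,s)$. Interpolating with (6.1) gives some $p>2$ for which the $L^p$ norm is at most $C\xi^{\sigma-2}w(J)^{1/2}$. Móricz's inequality yields
$$
\big\|\sup_t|Z_n^f(t)|\big\|_2\le C\xi^{\sigma-2}.
$$

For general $f\in C_b^s$, take its Littlewood–Paley decomposition $f=\sum_{j\ge0}f_j$. The series converges in $C_b^2$, and $\|f_j^{(r)}\|_\infty\le C_r2^{j(r-s)}\|f\|_{C_b^s}$. The preceding bound, with $\xi=2^j$, gives
$$
\big\|\sup_t|Z_n^f(t)|\big\|_2\le C\|f\|_{C_b^s}\sum_j2^{j(\sigma-s)}\le C\|f\|_{C_b^s}.\qquad\square
$$

### 6.3. Proof of Lemma 4.8

Assume $\|f''\|_\infty\le1$. Fix an interval of indices $J$, and put
$$
\tau=|J|/n,\qquad u=\sum_{i\in J}(-1)^iG_i(f')d_i.
$$
We verify the hypotheses of Theorem 3.1 with $\kappa=C\sqrt\tau$. Móricz's inequality with $p=5/2$ then proves the lemma. The matrix $K$ is given by (6.4), with $|\gamma_i|\le2$ and $|\gamma_i'|\le1$.

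*Step 1: higher traces.* Put $a_j=(1+|j|)^{-1/2}$ and $\bar K_{ik}=k^{-1/2}+a_{i-k}$ for $i,k\in J$. By (4.9), $|K_{ik}|\le Cn^{-1/2}\bar K_{ik}$. The row sums of $\bar K$ are at most $C|J|^{1/2}$.

For every $l$, either $l\ge k/2$ or $|l-k|\ge k/2$. Likewise, one of $|i-l|$ and $|l-k|$ is at least $|i-k|/2$. It follows that $\bar K^2\le C|J|^{1/2}\bar K$ entrywise.

In $\operatorname{Tr}\bar K^3$, the terms containing a factor $k^{-1/2}$ total at most $C|J|^{3/2}$, by the bound on row sums. By Young's convolution inequality, the other terms total at most
$$
|J|\Big(\sum_{|j|\le|J|}a_j^{3/2}\Big)^2\le C|J|^{3/2}.
$$
Thus $|\operatorname{Tr}K^r|\le(C\sqrt\tau)^r$ for all $r\ge3$.

*Step 2: reduction of $\Gamma$.* We have $\|G_i(f')\|_4\le C\|d_i\|\le Cn^{-1/4}$. By (4.8), $\|\beta\|_{\rm op}\le Cn^{-1/2}$. Hence $\|u\|^2$ has $L^2$ norm at most $C\tau$.

By (4.8) and (4.9), the terms of $\operatorname{Tr}K^2$ containing $\beta$ total at most $C\tau$. It remains to bound
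$$
\sum_{i,k\in J}(-1)^{i+k}\gamma_i\gamma_kM_{ik}M_{ki}. \tag{6.5}
$$
The terms with $|i-k|<8$ total at most $C\tau$. If $|i-k|\ge i/8$, then $|M_{ik}M_{ki}|\le Cn^{-1}(ik)^{-1/2}$, so these terms also total at most $C\tau$ in absolute value.

All other terms belong to sets
$$
\Lambda=\{k\in J:L\le|k-i|<2L\},
$$
where $L$ is a power of two with $8\le L\le i/8$. Put $\vartheta=L^{-1/2}+(L/i)^{1/2}<1$. We shall prove
$$
\Big\|\sum_{k\in\Lambda}(-1)^k\gamma_kM_{ik}M_{ki}\Big\|_2\le Cn^{-1}\vartheta^{1/16}. \tag{6.6}
$$
The sum of $\vartheta^{1/16}$ over these $L$ is bounded uniformly in $i$. Thus (6.6) bounds (6.5) by $C\tau$ in $L^2$, as required.

*Step 3: a correlation bound.* Let $\lambda_{kk'}$ be the smallest eigenvalue of the Gram matrix of $y_k,y_{k'}$. By the definition of $\gamma_k$, the expectation $\mathbb E[\gamma_k\gamma_{k'}]$ is an average of differences of terms $\mathbb E[f''(Y)f''(Y')]$. In each term, $(Y,Y')$ is centered Gaussian. By (4.9) and (4.10), its covariance matrix differs from that Gram matrix by $O(n^{-1/2})$.

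Pinsker's inequality bounds the total variation distance between these Gaussian laws by $Cn^{-1/2}/\lambda_{kk'}$. Hence
$$
|\mathbb E[\gamma_k\gamma_{k'}]|\le C\min\big(1,\,n^{-1/2}/\lambda_{kk'}\big). \tag{6.7}
$$

*Step 4: proof of (6.6).* Let $h=L/n$, let $r$ be the tag with $y_i=\varepsilon_r$, and put $\psi(t)=R(r,t)$. The set
$$
U=\{t\in[0,T]:h/2\le|t-r|\le3h\}
$$
consists of at most two intervals. It contains $[t_{k-1},t_k]$ for $k\in\Lambda$, and its points satisfy $t\ge i/(2n)$. By (H3) and (4.10), on $U$,
$$
|\psi'|\le Ch^{-1/2},\qquad|\psi''|\le Ch^{-3/2},\qquad\operatorname{osc}_UV\le C\vartheta\sqrt h.
$$
We also have $n^{-1/2}\le\vartheta\sqrt h$ and
$$
\sum_{k\in\Lambda}|M_{ik}|\le C\sqrt h,\qquad\max_{k\in\Lambda}|M_{ki}|\le Cn^{-1}h^{-1/2}. \tag{6.8}
$$

Call $k,k'\in\Lambda$ *close* if $\lambda_{kk'}\le\sqrt{\vartheta h}$. For pairs that are not close, (6.7) is at most $C\vartheta^{1/2}$. For a close pair, one of the two vectors $z=y_k\pm y_{k'}$ satisfies
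$$
\|z\|^2\le2\lambda_{kk'}+\big|\|y_k\|^2-\|y_{k'}\|^2\big|\le C\sqrt{\vartheta h}.
$$
Since $\|y_i-y_k\|\le Ch^{1/4}$, the identity
$$
\langle z,y_i\rangle=\langle z,y_i-y_k\rangle+\tfrac12\big(\|z\|^2+\|y_k\|^2-\|y_{k'}\|^2\big)
$$
gives $|\langle z,y_i\rangle|\le C\vartheta^{1/4}\sqrt h$. Consequently, throughout $[t_{k'-1},t_{k'}]$, the function $\psi$ is within $\epsilon=C\vartheta^{1/4}\sqrt h$ of one of the two numbers $\pm\langle y_i,y_k\rangle$.

For $c\in\mathbb R$, let $\chi(x)$ be $x-c$ truncated to $[-\epsilon,\epsilon]$. Integration by parts gives
$$
\int_U\mathbf 1_{\{|\psi-c|\le\epsilon\}}(\psi')^2=\int_U\psi'\,(\chi\circ\psi)'\le C\epsilon h^{-1/2}.
$$
Since $|M_{ik'}|\le\int_{t_{k'-1}}^{t_{k'}}|\psi'|$, the Cauchy–Schwarz inequality yields, for each $k\in\Lambda$,
$$
\sum_{k'\text{ close to }k}|M_{ik'}|\le C(\epsilon\sqrt h)^{1/2}\le C\vartheta^{1/8}\sqrt h.
$$
Combining this with (6.7) and (6.8), the square of the left side of (6.6) is at most
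$$
Cn^{-2}h^{-1}\sum_{k,k'\in\Lambda}|M_{ik}M_{ik'}|\,|\mathbb E[\gamma_k\gamma_{k'}]|\le Cn^{-2}\big(\vartheta^{1/2}+\vartheta^{1/8}\big).
$$
This proves (6.6) and the lemma. $\square$
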